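\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Two symmetries suffice for Darboux integrability]{Two symmetries suffice for the Darboux integrability of discrete equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darboux integrability has been conjectured to be equivalent to the presence of symmetries containing arbitrary functions. We prove that finitely many symmetries suffice in a discrete direction. A semi-discrete or quad-graph equation is Darboux integrable if and only if it has two symmetries of the same order in one discrete direction whose leading coefficients have a non-constant ratio of the same order at all sites. As a consequence, a quad-graph equation that is not Darboux integrable has at most $4N+2$ linearly independent autonomous symmetries of order at most $N$, $N\ge1$, and this bound is sharp. If the non-autonomous symmetries of bounded order of such an equation form an infinite-dimensional space, then the equation has a symmetry driver in one direction or is linearizable by a point transformation.
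\end{abstract}

\maketitle

\section{Introduction and the continuous case}

Gubbiotti, Levi and Scimiterna \cite{GLS} conjectured that Darboux integrable equations are exactly those whose symmetries contain arbitrary functions. Here we ask how many symmetries are really needed. We study the differential-difference equations
\begin{equation}\label{sd}
(u_{i+1})_x=F\bigl(x,u_i,u_{i+1},(u_i)_x\bigr),\qquad \partial F/\partial (u_i)_x\ne0,
\end{equation}
and the quad-graph equations
\begin{equation}\label{quad}
u_{i+1,j+1}=F(u_{i,j},u_{i+1,j},u_{i,j+1}),
\end{equation}
where $F$ in \eqref{quad} depends on all three arguments. An equation is called Darboux integrable if it has integrals in both directions. We follow \cite{HZS,GY} and allow the integrals to depend explicitly on $i$ and $j$, whereas \cite{AdS,St} use autonomous integrals only.

Adler and Startsev \cite{AdS} proved that Darboux integrable equations \eqref{sd} and \eqref{quad} have \emph{symmetry drivers}, that is, linear operators turning an arbitrary function of one independent variable into a symmetry. The closest work to ours is that of Startsev \cite{St}. It shows that drivers exist in both directions if and only if \emph{formal} integrals exist in both directions, and leaves the existence of actual integrals open. The same equivalence holds for systems of partial differential equations \cite{S17}. The hypothesis of these results is two infinite families of symmetries of a prescribed form. It is also well known in the symmetry approach (see \cite{LY,GY}) that the leading coefficient of a symmetry is determined up to multiplication by an integral. This yields an integral in the direction of the symmetry only. In \cite{GY}, for instance, Darboux integrability is then checked equation by equation.

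We prove that the second integral exists automatically. The results are as follows.
\begin{itemize}
\item Two symmetries of the same order in \emph{one} discrete direction, whose leading coefficients have a non-constant ratio of the same order at all sites, give actual integrals in \emph{both} directions. Every Darboux integrable equation has such a pair (Theorems~\ref{t1} and~\ref{t2}).
\item If \eqref{quad} has $4N+3$ linearly independent autonomous symmetries of order at most $N$, $N\ge1$, then it is Darboux integrable. The number $4N+3$ cannot be lowered (Theorem~\ref{t3}).
\item We describe the remaining equations \eqref{quad} that have an infinite-dimensional space of symmetries of bounded order. No assumption is made on how the symmetries depend on parameters or functions (Theorem~\ref{t4}).
\end{itemize}
The main idea is to compare two growth rates. The two symmetries generate a free Lie algebra, which grows exponentially. If the second integral is absent, the jets of all symmetries grow only polynomially.

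For equations $u_{xy}=F(x,y,u,u_x,u_y)$, drivers in both directions imply Darboux integrability. This follows from \cite{SZh,AJ,St98}, as explained in \cite{St}. Our criterion, however, does not carry over to these equations. The equation $u_{xy}=-u_x^2$ has the integral $1/u_x-y$. Any function $f(y,u_x)$ with $f_{u_x}=\varphi(1/u_x-y)$ satisfies $D_xD_yf+2u_xD_xf=0$ and is therefore a symmetry, whatever the function $\varphi$. But $D_xD_y^k(u)=(-1)^kk!\,u_x^{k+1}$, and the functions $1,u_x,u_x^2,\dots$ are linearly independent. Hence $D_x$ annihilates no function that depends on $u,u_y,u_{yy},\dots$, and the second integral does not exist. For this reason we consider discrete directions only.

\section{Differential-difference equations}\label{s2}

We write $u_a^{(l)}$ for the $l$-th derivative of $u_a$ and call the set $\{u_a^{(l)}:l\ge0\}$ the $a$-th \emph{column}. For any $c$, the $c$-th column and the variables $u_k$, $k\ne c$, form a system of \emph{dynamical variables}. By \eqref{sd}, $u_a^{(l)}$ is a function of $x$, of $u_c,\dots,u_c^{(l)}$, and of the $u_k$ with $k$ between $c$ and $a$.

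Since we are going to count symmetries, we make the usual analytic conventions explicit. Fix a base point, that is, values of $x$ and all $u_a^{(l)}$ compatible with \eqref{sd}, at which $F$ is analytic and $\partial F/\partial(u_a)_x\neq0$ for all $a$. Let $\M$ be the field of germs at this point of meromorphic functions of $x$ and finitely many dynamical variables. Let $K_0\subset\M$ be the countable field generated over $\mathbb{Q}$ by $x$, the $u_a^{(l)}$ and all their partial derivatives. We assume that the base point is generic, in the sense that no non-zero element of $K_0$ vanishes there.

The functions without explicit dependence on the site form a field $K$, $K_0\subset K\subset\M$. We require that $K$ contain $\CC$, be closed under partial differentiation, and carry the shift automorphism $T$. This automorphism fixes $x$ and the constants, sends $u_a^{(l)}$ to $u_{a+1}^{(l)}$, and respects the chain rule. For birational equations one may take the field of rational functions. The total $x$-derivative is denoted by $D$. By a \emph{generic point} we mean a point near the base point where the finitely many non-zero germs under consideration are analytic and non-zero.

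Let $\M_{\le c}$ and $\M_{\ge c}$ consist of the functions of $x$ and of the columns $a\le c$ and $a\ge c$, respectively. Their intersection consists of the functions of $x$ and the $c$-th column. Let $\delta_c$ be the derivation of $\M_{\le c}$ that annihilates $\M_{\le c-1}$ and sends $u_c$ to $1$.

\begin{definition}
A \emph{symmetry of order at most $N$} is a solution $(f_a)_{a\in\ZZ}$ of the linearization of \eqref{sd} such that $f_a\in\M$ depends only on $x$, $u_{a-N},\dots,u_{a+N}$ and $u_a^{(1)},\dots,u_a^{(N)}$. We identify it with the vector field $Z$ such that $Z(x)=0$, $Z(u_a)=f_a$ and $[D,Z]=0$. It is \emph{autonomous} if $f_0\in K$ and $f_a=T^a(f_0)$.

It has \emph{right order at most $n$} if $Z(\M_{\le a})\subset\M_{\le a+n}$ for all $a$. For $n\ge1$, its \emph{leading coefficients} are then $\lambda_a=\delta_{a+n}(f_a)$.
\end{definition}

The commutator of symmetries of orders at most $N$ and $N'$ is a symmetry of order at most $N+N'$.

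\begin{definition}
An \emph{$i$-integral} is a non-constant $g\in\M$ with $D(g)=0$. An \emph{$x$-integral} is a function $g\in\M$ that does not depend on $x$ alone and, for every $a$, can be expressed through $x$ and the $a$-th column. Equation \eqref{sd} is \emph{Darboux integrable} if it has integrals of both kinds.
\end{definition}

Writing an $x$-integral as $X_a(x,u_a,u_a^{(1)},\dots)$, we get the familiar relation $X_{a+1}=X_a$. An $i$-integral depends only on $x$ and the $u_k$, because $D$ raises the order of the highest derivative.

\begin{definition}\label{dess}
Let $A$ and $B$ be symmetries of right order at most $n$, $n\ge1$, and let $\rho_a=\lambda^B_a/\lambda^A_a$. We call $A,B$ an \emph{essential pair} if there is an integer $e$ such that
\begin{equation}\label{ess}
\lambda_a^A\ne0,\qquad \rho_a\in\M_{\le a+e}\setminus\M_{\le a+e-1}
\end{equation}
for all $a$.
\end{definition}

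By Proposition~\ref{p3} below, for autonomous symmetries this just means that the ratio of the leading coefficients is not constant.

Let $\Omega$ be the $K$-span of all $du_a^{(l)}$, where $d$ treats $x$ as a parameter. The operators $T$ and $D$ act on forms and commute with $d$. Put $C_a^h=\operatorname{span}\{du_a,\dots,du_a^{(h)}\}$. The description of the dynamical variables gives
\begin{equation}\label{markov}
\Bigl(\sum_{k\le c}C_k^h\Bigr)\cap\Bigl(\sum_{k\ge c}C_k^h\Bigr)=C_c^h,\qquad
\dim\sum_{k=a}^bC_k^h=h+1+b-a .
\end{equation}
We start with an auxiliary statement. It is close to the integrability of the limiting space of one-forms in control theory \cite{AKM}.

\begin{proposition}\label{p1}
{\rm(a)} If $\Omega$ has a non-zero finite-dimensional $T$-invariant subspace, then \eqref{sd} has an $x$-integral.

{\rm(b)} Suppose that \eqref{sd} has an $i$-integral, or that $\Omega$ has a non-zero finite-dimensional $D$-invariant subspace. Then there are $p\ge1$ and $i$-integrals $w_k(x,u_{k-p},\dots,u_k)$, $k\in\ZZ$, such that every $i$-integral is a function of the $w_k$. Each $w_k$ is analytic at the base point, and its derivatives with respect to $u_{k-p}$ and $u_k$ do not vanish there.
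\end{proposition}

\begin{proof}
(a) A finite-dimensional invariant subspace lies in $\sum_kC_k^h$ for some $h$. By invariance it lies in both sums on the left of \eqref{markov} for every $c$, and hence in $\Theta^h=\bigcap_cC_c^h$. Choose the least $h$ with $\Theta^h\ne0$; clearly $h\ge1$. An element of $\Theta^h$ without the term $du_0^{(h)}$ belongs to $\Theta^{h-1}$. So $\Theta^h$ is spanned by one form $\omega=du_0^{(h)}+\dots$, and $T(\omega)$ is proportional to $\omega$. The coefficients of $\omega$ solve linear equations built from partial derivatives of the $u_a^{(l)}$, $l\le h$. They therefore belong to $K_0$ and depend only on $x$ and these variables.

The form $\sigma=\omega\wedge d\omega$ is proportional to $T(\sigma)$. Thus the smallest subspace $E$ with $\sigma\in\Lambda^3E$ is $T$-invariant. It lies in $\sum_kC_k^h$, hence in the line $\Theta^h$, and so $\sigma=0$. By the Frobenius theorem $\omega$ is proportional to a non-zero form $dX$. Since $dX$ is a combination of $du_c,\dots,du_c^{(h)}$ for every $c$, the function $X$ is an $x$-integral.

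(b) A finite-dimensional $D$-invariant subspace lies in $R=\operatorname{span}\{du_k:k\in\ZZ\}$, since $D$ raises the order of the highest derivative. Let $R_{a,b}=\operatorname{span}\{du_a,\dots,du_b\}$. We have $D(R_{a,b})\subset R_{a,b}+K\,du_a^{(1)}$. Hence the intersection of $R_{a,b}$ with a $D$-invariant subspace of $R$ is again invariant.

The largest invariant subspace of $R_{0,p}$ is found by iterating the linear operation $E\mapsto\{\omega\in E:D(\omega)\in E\}$. Its dimension is therefore the same over $K_0$, $K$ and $\M$. By either hypothesis it is non-zero for some $p$. Take the least such $p$; then $p\ge1$. By minimality the subspace is spanned by one form $\omega=du_p+\dots$, which involves $du_0$. The coefficients of $\omega$ lie in $K_0$ and depend only on $x$ and the columns $0,\dots,p$.

If $D(\omega)=c\,\omega$, then $D(\sigma)=2c\,\sigma$ for $\sigma=\omega\wedge d\omega$. The space $E$ defined as in (a) is spanned by the contractions of $\sigma$ and is $D$-invariant. Hence it lies in $R_{0,p}$, has dimension at most one, and $\sigma=0$. So $\omega$ is proportional to $dv$ for some $v(x,u_0,\dots,u_p)$, and $D(v)=\phi(x,v)$. A first integral of this ordinary differential equation gives $w_p$. The shifts of $\omega$ give the other $w_k$.

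Finally, let $g$ be an $i$-integral. Subtracting a combination of the $dw_k$, we reduce $dg$ to a combination of $du_0,\dots,du_{p-1}$. The $\M$-span of $dg$ and the $dw_k$ is $D$-invariant, so this remainder is zero by the minimality of $p$. Thus $g$ is a function of $x$ and the $w_k$, and $D(g)=0$ excludes $x$.
\end{proof}

A formal integral of \cite{St}, applied to $du_0$, gives a non-zero form that is fixed by $T$ or annihilated by $D$. So Proposition~\ref{p1} already converts formal integrals into actual ones, possibly non-autonomous.

\begin{proposition}\label{p2}
If \eqref{sd} has no $x$-integrals, $b>a$ and $h=b-a-1$, then
\[C_a^h+C_{a+1}^h+\dots+C_b^h=C_a^h\oplus C_b^h.\]
\end{proposition}

\begin{proof}
Keep $h$ fixed and put $E_s=C_a^h\cap\dots\cap C_{a+s}^h$. If $E_{s+1}=E_s$, then $E_s\subset T(E_s)$. Thus $E_s$ is $T$-invariant, and it vanishes by Proposition~\ref{p1}. So $\dim E_s$ strictly decreases from $h+1$ until it reaches zero, and $E_{h+1}=0$. By \eqref{markov}, $C_a^h\cap C_b^h=E_{h+1}=0$, and both sides of the asserted equality have dimension $2(h+1)$.
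\end{proof}

The next fact is standard.

\begin{proposition}\label{p3}
Let $m>a$, and let the symmetries $A,B$ map $\M_{\le a}$ into $\M_{\le m}$ and $\M_{\le a-1}$ into $\M_{\le m-1}$. If $\delta_mA(u_a)\ne0$, then $\delta_mB(u_a)/\delta_mA(u_a)$ is a constant or an $i$-integral.
\end{proposition}

\begin{proof}
Let $Z$ be $A$ or $B$, and let $\lambda=\delta_mZ(u_a)$. The chain rule gives
\begin{equation}\label{lead}
\delta_mZ(g)=\lambda\,\delta_a(g)\qquad\text{for all } g\in\M_{\le a}.
\end{equation}
Put $g=u_a^{(1)}$ and use $[\delta_m,D]=\delta_m(u_m^{(1)})\,\delta_m$. This gives $D(\lambda)=\bigl(\delta_a(u_a^{(1)})-\delta_m(u_m^{(1)})\bigr)\lambda$, which is the same linear equation for $A$ and $B$.
\end{proof}

Suppose now that $i$-integrals exist. For any $c$, we can take as coordinates $x$, all the $w_k$, the $c$-th column, and $u_{c-p+1},\dots,u_{c-1}$. In these coordinates we denote $\partial/\partial w_m$ by $\partial_m^-$ if $m>c$, and by $\partial_m^+$ if $m\le c$. The columns $c-p+1,\dots,c$ and the $w_k$ with $k\le c$ generate $\M_{\le c}$. The same columns and the $w_k$ with $k>c$ generate $\M_{\ge c-p+1}$. It follows that $\partial_m^\pm$ do not otherwise depend on $c$, and
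\begin{equation}\label{kill}
\partial_m^-(\M_{\le m-1})=0,\qquad \partial_m^+(\M_{\ge m-p+1})=0 .
\end{equation}
Fields with the same sign commute, and $\partial_l^+$ commutes with $\partial_m^-$ for $l<m$, because they belong to a common coordinate system. On functions of the $w_k$, both $\partial_m^\pm$ act as $\partial/\partial w_m$.

For a symmetry $Z$ we put $\xi_k=Z(w_k)$. Since $D(\xi_k)=0$, each $\xi_k$ is a function of the $w_m$.

\begin{proposition}\label{p4}
Let \eqref{sd} have an $i$-integral but no $x$-integrals. Let $\mathcal L$ be a finite-dimensional space of symmetries of order at most $N$, let $M=\{m_1,m_1+1,\dots,m_2\}$, and put $\ell=m_2-m_1+2N+p$. Fix $q\ge1$ and a generic point. On a subspace of $\mathcal L$ of codimension at most $2\ell+q\ell^2$, all derivatives of order at most $q$ of the $\xi_k$, $k\in M$, with respect to the $w_m$, $m\in M$, vanish at this point.
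\end{proposition}

\begin{proof}
Put $a=m_1-N-p$, $b=m_2+N$ and $h=\ell-1=b-a-1$. Consider the rectangle of variables $u_c^{(l)}$ with $a\le c\le b$ and $0\le l\le h$. Let $y$, $y'$, $\eta$ and $\eta'$ run over its first column, its last column, its first $p$ columns and its last $p$ columns, respectively. Below, $k$ runs from $a+p$ to $b$, so that $w_k$ is a function of $x$ and the variables of the rectangle.

By Proposition~\ref{p2}, $dw_k$ is a combination of the $dy$ and $dy'$. Each $y$ is a function of $x$, the $w_k$ and the $\eta'$. Each $y'$ is a function of $x$, the $w_k$ and the $\eta$. Hence
\begin{gather}
\xi_k=\sum_y\alpha_{k,y}Z(y)+\sum_{y'}\beta_{k,y'}Z(y'),\label{xi}\\
Z(y)\in\operatorname{span}\{\xi_k,\,Z(\eta')\},\qquad Z(y')\in\operatorname{span}\{\xi_k,\,Z(\eta)\},\label{yy}
\end{gather}
and the coefficients of all these linear combinations are independent of $Z$. Moreover, $Z(\eta)\in\M_{\le m_1-1}$ and $Z(\eta')\in\M_{\ge m_2-p+1}$. So \eqref{kill} gives
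\begin{equation}\label{far}
\partial_m^-Z(\eta)=0,\qquad\partial_m^+Z(\eta')=0\qquad(m\in M).
\end{equation}
In particular, $\partial_m^-Z(y)=\partial_m^+Z(y')=0$.

We impose the following conditions at the chosen point:
\[Z(y)=Z(y')=0,\qquad \partial^s\xi_k/\partial w_m^s=0\quad(m\in M,\ 1\le s\le q).\]
There are at most $2\ell+q\ell^2$ of them. By Proposition~\ref{p2}, $\xi_k$, $Z(\eta)$ and $Z(\eta')$ then vanish at the point too.

Suppose that all derivatives of order at most $t$ of the $\xi_k$ with respect to the $w_m$, $m\in M$, vanish at the point, where $t<q$. By \eqref{yy} and \eqref{far}, every product of at most $t$ fields $\partial_m^+$ applied to $Z(y)$ vanishes at the point. The same is true for the $\partial_m^-$ and $Z(y')$.

Consider a derivative of order $t+1$. If it involves only one variable, it vanishes by assumption. Otherwise let $l$ be the least index involved. Write the derivative as $\partial'\partial''$, where $\partial'$ is a power of $\partial_l^+$ and $\partial''$ is a product of fields $\partial_m^-$ with $m>l$. All these fields commute, and both factors have order at most $t$. Apply $\partial'\partial''$ to \eqref{xi} and use the Leibniz rule. A term vanishes identically if some $\partial_m^-$ acts on $Z(y)$ or $\partial_l^+$ acts on $Z(y')$. All other terms vanish at the point by the preceding paragraph. Induction on $t$ completes the proof.
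\end{proof}

\begin{proposition}\label{p5}
Let \eqref{sd} have an $i$-integral but no $x$-integrals, and fix $N\ge n\ge1$ and $e$. If $r$ is a sufficiently large prime, then no symmetries $A,B$ of order at most $N$ and right order at most $n$ satisfy \eqref{ess} for all $a=0,n,\dots,(r-1)n$.
\end{proposition}

\begin{proof}
Assume that $A,B$ exist. For each of them, $\xi_k$ depends only on the $w_m$ with $m\le k+n$. By \eqref{lead},
\[\mu_k:=\frac{\partial\xi_k}{\partial w_{k+n}}=\lambda_k\,\frac{\delta_k(w_k)}{\delta_{k+n}(w_{k+n})}.\]
So $\mu_k^B=\rho_k\mu_k^A$, and the highest variable of $\rho_{sn}$ is $w_{sn+e}$ for $0\le s<r$. If $Z_0,\dots,Z_{r-1}\in\{A,B\}$, then induction on the number of factors gives
\begin{equation}\label{word}
\frac{\partial}{\partial w_{rn}}\,Z_{r-1}\cdots Z_1Z_0(w_0)=\prod_{s=0}^{r-1}\mu^{Z_s}_{sn}
=\mu\prod_{s:\,Z_s=B}\rho_{sn},\qquad \mu=\prod_{s=0}^{r-1}\mu^A_{sn}\ne0 .
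\end{equation}

Let $P$ be a homogeneous Lie polynomial of degree $r$ in two letters. Then $Z=P(A,B)$ is a symmetry of order at most $rN$. Expanding $P$ into words and using \eqref{word}, we obtain
\[\partial Z(w_0)/\partial w_{rn}=\mu\,\widehat P(\rho_0,\rho_n,\dots,\rho_{(r-1)n}),\]
where $\widehat P$ is a polynomial of degree at most $r$. Different words give different monomials, so $\widehat P\ne0$ when $P\neq0$.

The Jacobian matrix of the $\rho_{sn}$ with respect to the $w_{sn+e}$ is triangular and non-degenerate. Hence, for $P\ne0$, some derivative of $\mu\widehat P$ of order at most $r$ with respect to these variables is non-zero at a generic point. One generic point serves for all $P$. Apply Proposition~\ref{p4} with $M=\{-|e|,\dots,rn+|e|\}$, $q=r+1$, and $rN$ in place of $N$. It shows that the space of all $P$ has dimension at most $2\ell+(r+1)\ell^2$, where $\ell=rn+2|e|+2rN+p$. This bound is $O(r^3)$. But by Witt's formula \cite{Re} the dimension equals $(2^r-2)/r$, which is a contradiction for large $r$.
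\end{proof}

For autonomous integrals the converse statement follows from \cite{AdS}. The proof below covers non-autonomous integrals as well.

\begin{proposition}\label{p6}
A Darboux integrable equation \eqref{sd} has an essential pair of symmetries.
\end{proposition}

\begin{proof}
Let $\Omega_a=\bigcup_hC_a^h$. If $X$ is an $x$-integral, then so are all $D^l(X)$. Hence $\bigcap_c\Omega_c$ has a finite codimension $q$ in each $\Omega_a$. The codimension of $\Omega_a$ is then at most $q$ in $\Omega_a+\Omega_b$, while it equals $b-a$ in $\Omega_a+\dots+\Omega_b$. For $b-a>q$ there is thus a non-zero linear functional on the last space that vanishes on $\Omega_a+\Omega_b$. Extend it by zero on the $du_k$ with $k<a$ and $k>b$. We obtain a non-zero vector field with coefficients in $K$ that annihilates $x$ and all but finitely many columns.

Choose such a field $Y$ for which the interval of the remaining columns is shortest, and shift this interval to $[0,s]$. Then $Y(u_0)\neq0$, and we normalize $Y(u_0)=1$. By minimality, every vector field that annihilates $x$ and the columns outside $[0,s]$ is a multiple of $Y$. Put
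\[Y_m=\delta_m(w_m)^{-1}\,T^mYT^{-m},\qquad\text{so that } Y_m(w_m)=1.\]
The field $[D,Y_m]$ annihilates $x$ and the columns outside $[m,m+s]$, so it is a multiple of $Y_m$. It also annihilates $w_m$, and is therefore zero. Consequently
\[A=\sum_mw_{m+n}Y_m,\qquad B=\sum_mw_{m+n}^2Y_m\]
are symmetries; only finitely many terms act on each variable. For large $n$ they have right order at most $n$, with $\lambda_a^A=\delta_{a+n}(w_{a+n})/\delta_a(w_a)$ and $\rho_a=2w_{a+n}$.
\end{proof}

For an essential pair, $\rho_0$ is an $i$-integral by Proposition~\ref{p3}, and Proposition~\ref{p5} then provides an $x$-integral. Together with Proposition~\ref{p6}, this proves the following statement.

\begin{theorem}\label{t1}
Equation \eqref{sd} is Darboux integrable if and only if it has an essential pair of symmetries. In particular, it is Darboux integrable if it has two autonomous symmetries of the same right order $n\ge1$ whose leading coefficients are linearly independent over $\CC$.
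\end{theorem}

The reflection $i\mapsto-i$ gives the same criterion for the left order. The analogous criterion in the $x$-direction is false, as the equation
\[(u_{i+1})_x=\frac{(u_i)_x}{1+(u_i)_x}\]
shows. With $v=1/u_0^{(1)}$ we have $T(v)=v+1$. So every function $f(u_0^{(1)})$ with $f'=\exp(2\pi\sqrt{-1}\,kv)$, $k\in\ZZ$, is an autonomous symmetry, and the leading coefficients $f'$ are linearly independent. Yet there are no $i$-integrals, because $1$ and the functions $D(u_a)=1/(v+a)$ are linearly independent.

\section{Quad-graph equations}

For equation \eqref{quad}, the $a$-th column is $\{u_{a,l}:l\in\ZZ\}$ and the $b$-th row is $\{u_{k,b}:k\in\ZZ\}$. Any row and any column together form a system of dynamical variables. We abbreviate $u_{k,0}$ to $u_k$ and $u_{0,0}$ to $u$. The fields $\M$, $K_0$ and $K$ are defined as before, without $x$. All three partial derivatives of $F$ are non-zero at the base point in every quadrilateral, and $K$ carries two commuting shifts $T_i$, $T_j$. The class of equations \eqref{quad} is invariant under the reflections and the interchange of $i$ and $j$.

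\begin{definition}
A \emph{symmetry of order at most $N$} is a family $f_{a,b}\in\M$ such that $f_{a,b}$ depends only on $u_{a+k,b}$ and $u_{a,b+k}$, $|k|\le N$, and the linearized equation
\begin{equation}\label{lin}
f_{1,1}=F_{u_{1,0}}f_{1,0}+F_{u_{0,1}}f_{0,1}+F_uf_{0,0}
\end{equation}
and its counterparts on all other quadrilaterals hold. We identify it with the vector field $Z$ such that $Z(u_{a,b})=f_{a,b}$. It is a \emph{$K$-symmetry} if all $f_{a,b}$ lie in $K$. It is \emph{autonomous} if, in addition, $f_{a,b}=T_i^aT_j^b(f_{0,0})$.
\end{definition}

\begin{definition}
A non-constant $g\in\M$ is an \emph{$i$-integral} if it can be expressed through the variables of each row separately. It is a \emph{$j$-integral} if the same holds for each column. Equation \eqref{quad} is \emph{Darboux integrable} if it has integrals of both kinds.
\end{definition}

The right order, the leading coefficients $\lambda_a=\delta_{a+n}Z(u_a)$ and essential pairs are defined by means of the columns, as in Section~\ref{s2}. The left, upper and lower orders are defined by reflection and interchange of $i$ and $j$.

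\begin{proposition}\label{p7}
Propositions~\ref{p1}--\ref{p6} hold for equation \eqref{quad} after the following changes: $x$ is omitted, $u_a^{(l)}$ is replaced by $u_{a,l}$, $T$ by $T_i$, $D$-invariance by $T_j$-invariance, and $x$-integrals by $j$-integrals.
\end{proposition}

\begin{proof}
The relations \eqref{markov} remain valid. In Proposition~\ref{p1}(a) we first apply a power of $T_j$ to move the invariant subspace into the rows $0,\dots,h$. The rest of the proof is unchanged. Since the strip of rows can be shortened from either side, both extreme coefficients of $\omega$ are non-zero.

Interchanging $i$ and $j$ in this construction and applying it to the shifts of $\omega$, we obtain the integrals $w_k$ of part (b). For any $i$-integral $g$, the form $dg$ is congruent modulo the $dw_k$ to a combination of $du_0,\dots,du_{p-1}$. This combination is expressible through the differentials of each row, so it vanishes by the minimality of $p$.

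Next we note the following fact. If, for every $b$, a function can be expressed through the rows $b-N,\dots,b+N$, then it is a constant or an $i$-integral. Indeed, for any $c$ it is a function both of the rows $\le c$ and of the rows $\ge c$, and hence of the row $c$. This applies to $\xi_k=Z(w_k)$. It also applies to the ratio in Proposition~\ref{p3}. By \eqref{lead}, that ratio equals $\delta_mB(u_{a,b})/\delta_mA(u_{a,b})$ for every $b$. The latter is the ratio of the derivatives of $B(u_{a,b})$ and $A(u_{a,b})$ with respect to $u_{m,b}$, in the dynamical variables formed by the column $a$ and the row $b$.

The proofs of Propositions~\ref{p2}, \ref{p4} and \ref{p5} use no other properties of $D$, so they carry over word for word.

In Proposition~\ref{p6}, let $\Omega_a$ be the span of the differentials of the whole column. The finite codimension is provided by the $j$-integrals from part (b) with $i$ and $j$ interchanged. Every vector field satisfies \eqref{lin}, so instead of $[D,Y_m]=0$ we have to check that the orders are bounded. By uniqueness, $T_j^bYT_j^{-b}=Y/Y(u_{0,b})$. Hence
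\[Y_m(u_{a,b})=\Bigl(\frac{\partial w_m}{\partial u_{m,b}}\Bigr)^{-1}T_i^mT_j^b\bigl(Y(u_{a-m})\bigr),\qquad 0\le a-m\le s,\]
where $w_m$ is expressed through the row $b$. This function depends only on variables within a bounded distance of the site $(a,b)$. The same is true of $w_{m+n}$, so $A$ and $B$ are symmetries.
\end{proof}

As in Section~\ref{s2}, we obtain the following criterion.

\begin{theorem}\label{t2}
Equation \eqref{quad} is Darboux integrable if and only if it has an essential pair of symmetries. The same is true if the right order is replaced by the left, upper or lower order.
\end{theorem}

To count symmetries we also need a bound for point symmetries.

\begin{proposition}\label{p8}
Consider the solutions of \eqref{lin} in which each of the four functions $f_{a,b}$ depends on $u_{a,b}$ only. Their components $f_{0,0}$ form a space of dimension at most $4$.
\end{proposition}

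\begin{proof}
Differentiate \eqref{lin} with respect to $u$ and to $u_{1,0}$, and eliminate $f_{1,1}'$. With $\kappa=\ln(F_u/F_{u_{1,0}})$ this gives
\[f_{0,0}'+\kappa_uf_{0,0}=f_{1,0}'-\kappa_{u_{1,0}}f_{1,0}-\kappa_{u_{0,1}}f_{0,1}.\]
Fix generic values of $u_{1,0}$ and $u_{0,1}$. We get a linear first-order equation for $f_{0,0}$ whose right-hand side depends linearly on three constants.
\end{proof}

\begin{theorem}\label{t3}
If equation \eqref{quad} is not Darboux integrable and $N\ge1$, then its autonomous symmetries of order at most $N$ form a space of dimension at most $4N+2$. There is an equation that attains this bound for all $N\ge1$.
\end{theorem}

\begin{proof}
Let $S(n_1,n_2,n_3,n_4)$ be the space of autonomous symmetries whose right, left, upper and lower orders are at most $n_1,\dots,n_4$. For $n_1\ge1$, the leading coefficients $\lambda_0$ on this space form a space of dimension at most one, by Theorem~\ref{t2}. By \eqref{lead}, the kernel of $\lambda_0$ is $S(n_1-1,n_2,n_3,n_4)$. So lowering $n_1$ by one decreases the dimension by at most one. The same holds for the other three indices.

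By Proposition~\ref{p8}, $S_0=S(0,0,0,0)$ is a finite-dimensional Lie algebra of vector fields $g(u)\,\partial/\partial u$. By Lie's theorem (see \cite{Ol}), such an algebra has dimension at most $3$, and is isomorphic to $\mathfrak{sl}_2$ if the dimension is $3$. Thus $\dim S(N,N,N,N)\le4N+3$. Equality would require $S_0\cong\mathfrak{sl}_2$ and $\dim S(1,0,0,0)=4$.

In that case $S(1,0,0,0)$ is an $\mathfrak{sl}_2$-module containing $S_0$ with codimension one. By complete reducibility, some non-zero symmetry $f(u,u_1)$ commutes with $S_0$. For a basis $g_1,g_2,g_3$ of $S_0$ this means that
\[g_kf_u+T_i(g_k)f_{u_1}-g_k'f=0,\qquad k=1,2,3.\]
Hence the determinant with rows $(g_k,T_i(g_k),g_k')$ vanishes. Expanding it along the second column, we get a linear relation between the $T_i(g_k)$. Its coefficients are, up to sign, the non-zero Wronskians of pairs of the $g_k$, and they depend on $u$ only. This is impossible, since the $T_i(g_k)$ are linearly independent functions of $u_1$.

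The equation
\[u_{1,1}=2u_{1,0}+2u_{0,1}-3u\]
has the $4N+2$ autonomous symmetries $1$, $u_{k,0}$ ($|k|\le N$) and $u_{0,l}$ ($1\le|l|\le N$). Suppose it had an $i$-integral. The form $\omega$ from Proposition~\ref{p7} would then be determined by linear equations with constant coefficients. So $\omega=P(T_i)\,du$ and $T_j(\omega)=c\,\omega$ for a non-zero polynomial $P$ and a constant $c$. Evaluating on the solutions $z^at^b$, we would get $(t-c)P(z)=0$ on the whole hyperbola $(z-2)(t-2)=1$, which is false.
\end{proof}

We now turn to non-autonomous symmetries. Let $\mathcal S_N$ be the space of $K$-symmetries of order at most $N$. It is invariant under the translation $(f_{a,b})\mapsto(T_i(f_{a-1,b}))$ and its analogue in $j$.

\begin{proposition}\label{p9}
Let \eqref{quad} have an $i$-integral but no $j$-integrals, and let $1\le n\le N$. Then the sequences $(\lambda_a)_{a\in\ZZ}$ of leading coefficients of the symmetries in $\mathcal S_N$ of right order at most $n$ form a finite-dimensional space.
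\end{proposition}

\begin{proof}
We first show that the values of $\lambda_0$ span at most a line. Otherwise some ratios $\rho_0$ are non-constant. They are functions of $u_{-N},\dots,u_N$. Choose a pair of symmetries for which the highest variable $u_e$ of $\rho_0$ has the largest possible index. Let $\mathcal L$ be spanned by the translates of this pair by $0,n,\dots,(r-1)n$ in the $i$-direction. By the maximality of $e$, condition \eqref{ess} at the site $a=sn$ is equivalent to
\[\lambda_a^A\,\frac{\partial\lambda_a^B}{\partial u_{a+e}}-\lambda_a^B\,\frac{\partial\lambda_a^A}{\partial u_{a+e}}\ne0 .\]
For each $s=0,\dots,r-1$, this defines a non-empty Zariski open subset of $\mathcal L\times\mathcal L$. These subsets intersect, which contradicts Proposition~\ref{p5} for a large prime $r$.

Thus $\lambda_a=c(a)\,T_i^a(\psi)$ for a fixed non-zero $\psi\in K$, and the sequences $c(a)$ form a shift-invariant space. Assume that it is infinite-dimensional. Then no non-trivial linear recurrence with constant coefficients holds on all of it. So $c$ can be prescribed arbitrarily on any finite interval.

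Fix $r$, and choose symmetries $Z_1,\dots,Z_{r+n}$ such that, on the interval $[1,r+n]$, the sequence $c$ of $Z_k$ is non-zero exactly at $k$. Consider the $2r$ symmetries $Z_k$ and $[Z_{k+n},Z_k]$, $1\le k\le r$. They have order at most $N'=2N$. Associate with each of them the values at a generic point of
\begin{equation}\label{fun}
\partial\xi_l/\partial w_{l+n},\qquad \partial\xi_l/\partial w_{l+2n},\qquad 1\le l\le r .
\end{equation}
For $Z_k$, the second group vanishes and the first is non-zero exactly for $l=k$. For $[Z_{k+n},Z_k]$, the computation used in \eqref{word} shows that the second group is non-zero exactly for $l=k$. Hence the functionals \eqref{fun} have rank $2r$ on the span of these symmetries.

We now bound this rank from above. For each $m\in[1,r+2n]$, take the rectangle from the proof of Proposition~\ref{p4} with $M=\{m\}$ and with $N'$ in place of $N$. All these rectangles lie in the strip formed by the rows $0,\dots,2N'+p-1$ and the columns $1-N'-p,\dots,r+2n+N'$. Let $\zeta$ run over the variables in the first $p$ columns of the strip. Every variable of the strip is a function of the $\zeta$ and of the $w_k$ with $1-N'\le k\le r+2n+N'$.

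Require that the corresponding $\xi_k$, the functions $Z(\zeta)$, and the first partial derivatives of the $Z(\zeta)$ vanish at the point. This amounts to at most $r+c_0$ linear conditions, where $c_0$ does not depend on $r$. The field $X_m=\partial_m^--\partial_m^+$ annihilates all $\xi_k$. Therefore both $Z(g)$ and $X_mZ(g)$ vanish at the point for every variable $g$ of the strip. Applying $\partial_m^-$ to \eqref{xi} and using \eqref{far}, we find that at the point
\[\frac{\partial\xi_l}{\partial w_m}=\sum_{y'}\beta_{l,y'}\,\partial_m^-Z(y')=\sum_{y'}\beta_{l,y'}\,X_mZ(y')=0,\qquad|l-m|\le N'.\]
So all the functionals \eqref{fun} vanish, and $2r\le r+c_0$. This is false for large $r$.
\end{proof}

For point symmetries, the link between infinite-dimensional symmetry algebras and linearizability of lattice equations was studied in \cite{LS}. The last theorem treats symmetries of any order.

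\begin{theorem}\label{t4}
Suppose that equation \eqref{quad} is not Darboux integrable. Then, for every $N$, the space $V=\{f_{0,0}:f\in\mathcal S_N\}$ is finite-dimensional. The space $\mathcal S_N$ is infinite-dimensional for some $N$ if and only if one of the following conditions holds.

{\rm(a)} Up to the interchange of $i$ and $j$, the equation has a driver of the following form. There are a constant $t_0\ne0$ and functions $g_0,\dots,g_s\in K$, not all zero, such that
\[f_{a,b}=t_0^{\,b}\sum_{k=0}^s\varphi(a+k)\,T_i^aT_j^b(g_k)\]
is a symmetry for every function $\varphi\colon\ZZ\to\CC$.

{\rm(b)} A point transformation $v=\int du/g(u)$ with $g\in K$ brings the equation to the form $v_{1,1}=\kappa_1v_{1,0}+\kappa_2v_{0,1}+\kappa_0v+\mathrm{const}$ with constant $\kappa_0,\kappa_1,\kappa_2$.
\end{theorem}

\begin{proof}
\emph{Finiteness of $V$.} Let $\mathcal S(a,m)$ consist of those $Z\in\mathcal S_N$ that map $\M_{\le a}$ into $\M_{\le m}$. We claim that $\mathcal S(a,a)$ has finite codimension in $\mathcal S_N$. If there is an $i$-integral, then there is no $j$-integral, and the claim follows from Proposition~\ref{p9} applied for $n=N,\dots,1$.

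Suppose there is no $i$-integral. For $m>a$, Proposition~\ref{p3} shows that $\delta_mZ(u_a)$ spans at most a line as $Z$ runs over $\mathcal S(a,m)\cap\mathcal S(a-1,m-1)$. By \eqref{lead}, the kernel of this map lies in $\mathcal S(a,m-1)$. Since $\mathcal S(a,m)=\mathcal S_N$ for $m-a\ge N$, the claim follows by descending induction on $m-a$.

The same argument applies in all four directions. So, on a subspace of finite codimension, each of the four functions in \eqref{lin} depends only on its own variable. Proposition~\ref{p8} now gives $\dim V<\infty$.

\emph{Reduction to a curve.} Condition (a) evidently gives an infinite-dimensional $\mathcal S_N$ for large $N$. Under (b), the families $c_{a,b}T_i^aT_j^b(g)$ are symmetries for all numerical solutions $c_{a,b}$ of the homogeneous linear equation.

Conversely, let $\mathcal S_N$ be infinite-dimensional. Write $f_{a,b}=T_i^aT_j^b(g_{a,b})$; then $g_{a,b}\in V$. Equation \eqref{lin} becomes a finite linear system of difference equations with constant coefficients for the $V$-valued function $g_{a,b}$. Its symbol is the restriction to $V$ of
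\[L(z,t)=zt\,T_iT_j-zF_{u_{1,0}}T_i-tF_{u_{0,1}}T_j-F_u .\]
Let $\Sigma\subset(\CC^*)^2$ be the set where the symbol has a non-zero kernel. It is the common zero set of the minors of size $\dim V$. By Cramer's rule these minors, regarded as difference operators, annihilate every solution. If $\Sigma$ were finite, the ideal they generate would contain a non-zero polynomial in $z$ and a non-zero polynomial in $t$, and $\mathcal S_N$ would be finite-dimensional. So $\Sigma$ contains an irreducible curve.

\emph{Cosets.} Suppose that $\Sigma$ contains a coset $\{(z_0\tau^\alpha,t_0\tau^\beta):\tau\in\CC^*\}$ with coprime $\alpha,\beta$. On this coset the symbol has a non-zero polynomial kernel vector $\sum_kg_k\tau^k$. Comparing powers of $\tau$, we see that
\[g_{a,b}=z_0^at_0^b\sum_k\varphi(\alpha a+\beta b+k)\,g_k\]
is a solution for every $\varphi$.

If $\alpha\beta\ne0$, take $\varphi$ supported at one point. Among the sites with $f_{a,b}\ne0$, choose one where $\alpha a+\beta b$ is least. In a suitable quadrilateral containing this site, $f$ vanishes at the other three vertices, which contradicts \eqref{lin}. Hence $\alpha\beta=0$. Absorbing one exponential factor into $\varphi$, we obtain (a).

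\emph{Other curves.} Now assume that $\Sigma$ contains no such coset. Then $\Sigma$ is one-dimensional. Let $\Gamma$ be one of its irreducible curves; each value of $z$ or $t$ is taken at finitely many points of $\Gamma$. For every $\theta=(z,t)\in\Gamma$ choose a non-zero symmetry $z^at^bT_i^aT_j^b(g_\theta)$ with $g_\theta\in V$.

Only finitely many of these symmetries have a given exact right order $n\ge1$. If there is an $i$-integral, this follows from Proposition~\ref{p9}, because different values of $z$ give linearly independent sequences of leading coefficients. If there is none, then by Proposition~\ref{p3} the ratio $\rho_0$ for two of them is a constant. Computed in the row $b$, it equals $(t'/t)^b\rho_0$, so $t'=t$. The same holds in the other three directions. Thus $g_\theta$ depends on $u$ alone for all but finitely many $\theta$.

The commutator of two such point symmetries corresponds to the product $\theta\theta'$ and to the function $g_\theta g_{\theta'}'-g_{\theta'}g_\theta'$. So either $\theta\theta'\in\Sigma$, or $g_\theta$ and $g_{\theta'}$ are proportional. The stabilizer of $\Gamma$ in $(\CC^*)^2$ is finite, because $\Gamma$ is not a coset. Since $\Sigma$ has finitely many components, $\theta\Gamma\subset\Sigma$ holds for only finitely many $\theta$. Fix any other $\theta\in\Gamma$ for which $g=g_\theta$ depends on $u$ alone. Then $\theta\Gamma\cap\Sigma$ is finite, and $L(z,t)(g)=0$ at infinitely many points of $\Gamma$. At these points
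\begin{equation}\label{kap}
zt=\kappa_1z+\kappa_2t+\kappa_0,\qquad
(\kappa_1,\kappa_2,\kappa_0)=\frac{\bigl(F_{u_{1,0}}T_i(g),\ F_{u_{0,1}}T_j(g),\ F_ug\bigr)}{T_iT_j(g)} .
\end{equation}
The points are not collinear. Indeed, a line through all of them would be neither horizontal nor vertical, and along it the left-hand side of the first equality in \eqref{kap} would be quadratic while the right-hand side is linear. Three non-collinear points determine $\kappa_0,\kappa_1,\kappa_2$, so these functions are constants. They are the partial derivatives of $v_{1,1}$ with respect to $v$, $v_{1,0}$ and $v_{0,1}$, where $dv=du/g$. This proves (b).
\end{proof}

In case (a), a function $\varphi$ supported at one point gives a non-zero symmetry that annihilates all but finitely many columns. By Proposition~\ref{p2} the equation then has a $j$-integral. Hence an equation \eqref{quad} with an infinite-dimensional space $\mathcal S_N$ is either linearizable by a point transformation or has an integral.

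Case (a) does occur without Darboux integrability. The equation
\[u_{1,1}-u_{0,1}=\frac{u_{1,0}-u}{1+u_{1,0}-u}\]
has the symmetries $f_{a,b}=\varphi(b)$. With $v=1/(u_{1,0}-u)$ we have $u_{1,b}=u_{0,b}+1/(v+b)$, and $v$ is an $i$-integral. The functions $(v+b)^{-2}$ are linearly independent. So no non-constant function of the $u_{1,b}$ is a function of the $u_{0,b}$ alone, and there are no $j$-integrals. By Theorem~\ref{t3}, this equation has at most $4N+2$ linearly independent autonomous symmetries of order at most $N$, although its symmetries contain an arbitrary function.

\end{document}
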